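\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem*{begthm}{Theorem}
\newtheorem*{itothm}{Ito's Theorem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{note}{Note}

\begin{document}

\title{Small Seifert-fibered Dehn surgery by a single Dehn twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K30}
\keywords{Dehn surgery, Seifert-fibered space, cable knot, hyperbolic knot}

\begin{abstract}
In this paper we give a short proof of Dean's theorem that any three multiplicities, two of which are coprime, occur in a small Seifert-fibered Dehn surgery on a non-torus knot. The surgery is a single Dehn twist on the boundary of a torus knot exterior, and the third multiplicity is read off in the homology of that torus. Next we check that the knots used are primitive/Seifert-fibered. A separate argument, based on a theorem of Ito, supplies hyperbolic knots for the same triples.
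\end{abstract}

\maketitle

\section{Introduction}

Surgery on links in $S^3$ produces every closed orientable 3-manifold, but surgery on knots is far more restrictive. A natural test case is the class of \emph{small Seifert-fibered spaces}, those that fiber over $S^2$ with no more than three critical fibers. One can ask which multiplicities these fibers have when the manifold is obtained by surgery on a knot.

For torus knots the answer is due to Moser \cite{moser}. Bailey and Rolfsen \cite{br} and Fintushel and Stern \cite{fs} found lens space surgeries on other knots, and Gordon \cite{gordon} determined all surgeries on iterated torus knots. Berge \cite{berge} obtained lens space surgeries from curves on a genus two Heegaard surface.

Dean \cite{dean} extended Berge's method to the primitive/Seifert-fibered knots, and used it to realize every triple containing a coprime pair on a non-torus knot. His proof analyzes the words that twisted torus knots represent in a free group and applies the Nielsen classification of certain one-relator presentations. It then locates an ordinary fiber on the Heegaard surface, and excludes torus knots by comparing slopes.

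The shortest earlier proof that we know is that of Miyazaki and Motegi \cite[Section 9]{mm99}; see also \cite{dmm, emm}. They drill out an unknot linking a torus knot, cut what remains into two genus two handlebodies, identify the result of adding a 2-handle to each, and twist along the unknot. The geometric type of the twisted knot then requires its own argument. As reported in \cite{dean}, they obtain hyperbolic knots.

\subsection{Knots with prescribed multiplicities}

We give a more direct proof of Dean's result \cite[Theorem 5.4]{dean}.

\begin{begthm}
Let $a,b,c\ge 2$ be integers with $\gcd(a,b)=1$. Then some non-torus knot in $S^3$ has an integral Dehn surgery that is a small Seifert-fibered space with critical fibers of multiplicities $a$, $b$ and $c$.
\end{begthm}

The exterior of the $(a,b)$ torus knot already contains two of the three fibers. We create the third by regluing the missing solid torus with one Dehn twist, which amounts to surgery on the twisting curve. The torus on which that curve lies also shows that it is not a torus knot. No Heegaard splittings, free groups or slope comparisons are needed.

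Section \ref{s:reglue} proves two elementary lemmas, and Section \ref{ss:main} completes the proof. The lemmas are classical, and go back to Lickorish \cite{lickorish} and to Seifert and Moser \cite{moser}. The knots are cables of torus knots, so the surgeries themselves are not new. They are among those computed by Gordon \cite[Section 7]{gordon}, and the ones with finite fundamental group appear in \cite{bh}. Our point is that one family of them gives the whole theorem, and that this can be verified in a few lines.

The rest of the paper is not needed for the theorem. It recovers two further features of the earlier work. In Section \ref{ss:psf} we show that our knots are primitive/Seifert-fibered, as Dean's are. In Section \ref{s:hyp} we replace them by hyperbolic knots, at the cost of quoting a theorem of Ito \cite{ito}.

\section{Regluing along a Torus}
\label{s:reglue}

In this section we describe a regluing as a Dehn surgery, and recall the fillings of a torus knot exterior.

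\subsection{Dehn twists and the surface slope}

\begin{dfn}
Let $K$ be a simple closed curve in a two-sided surface $F\subset S^3$. The \emph{surface slope} of $K$ is the integral slope determined by a parallel copy of $K$ in $F$.
\end{dfn}

\begin{lem}
\label{l:twist}
Suppose that a torus $T$ divides $S^3$ into $V$ and $X$. Let $K\subset T$ be a simple closed curve with surface slope $\gamma$, and let $\tau\colon T\to T$ be a Dehn twist along $K$, in either direction. Then $V\cup_\tau X$ is obtained by surgery on $K$ with slope $\gamma+1$ or $\gamma-1$.
\end{lem}

\begin{proof}
Let $A\subset T$ be an annulus with core $K$ that supports $\tau$, and let $N=A\times[0,1]$ be a collar of $A$ in $V$. This is a solid torus whose core is isotopic to $K$. The gluing is unchanged outside $A$. So $V\cup_\tau X$ is obtained by removing $N$ from $S^3$ and replacing it by the map that is $\tau$ on $A$ and the identity on the rest of $\partial N$. A meridian of $N$ crosses $A$ once, so this map adds to it plus or minus the core of $A$. That core represents $\gamma$.
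\end{proof}

\subsection{Filling a torus knot exterior}

From now on $a,b\ge2$ are coprime integers. The orbits of the circle action $t\cdot(z,w)=(t^az,t^bw)$ form a Seifert fibration of $S^3\subset\mathbb{C}^2$ over $S^2$, with two critical fibers of multiplicities $a$ and $b$. An ordinary fiber $J$ is the $(a,b)$ torus knot, which is nontrivial.

\medskip
\noindent{\bf Notation}\quad $V$ is a fibered neighborhood of $J$, $T$ is its boundary, and $X$ is the closure of $S^3-V$. On $T$ we write $\mu,\lambda$ for the standard meridian and longitude of $J$, and $f=ab\mu+\lambda$ for the fiber. Thus $\mu,f$ is a basis of $H_1(T)$.

\begin{lem}
\label{l:fill}
Filling $X$ along a slope that has intersection number $\pm c$ with $f$, where $c\ge1$, gives a Seifert-fibered space over $S^2$ with multiplicities $(a,b,c)$.
\end{lem}

\begin{proof}
The fibers on $T$ wind $c$ times around the attached solid torus. Since $c\neq0$, the fibration extends over it, and its core is a fiber of multiplicity $c$.
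\end{proof}

\section{Realizing the Multiplicities}

Here we prove the theorem, and then place the knots on a genus two Heegaard surface.

\subsection{The knots $C(a,b,c)$}
\label{ss:main}

\begin{dfn}
For $c\ge1$, let $C=C(a,b,c)$ be the simple closed curve on $T$ in the primitive class $\mu+(c+1)f$.
\end{dfn}

\begin{thm}
\label{t:main}
The knot $C(a,b,c)$ is not a torus knot, and it has an integral surgery that is Seifert-fibered over $S^2$ with multiplicities $(a,b,c)$.
\end{thm}

\begin{proof}
The two Dehn twists along $C$ act on $H_1(T)$ by $\xi\mapsto\xi\pm(\xi\cdot C)\,C$. Since $\mu\cdot C=\pm(c+1)$, one of them satisfies
\begin{equation}
\label{e:twist}
\tau(\mu)=\mu-(c+1)\bigl(\mu+(c+1)f\bigr)=-c\,\mu-(c+1)^2f .
\end{equation}
By Lemma \ref{l:twist}, $V\cup_\tau X$ is an integral surgery on $C$. It is also the filling of $X$ along $\tau(\mu)$, which has intersection number $\pm c$ with $f$. By Lemma \ref{l:fill} its multiplicities are $(a,b,c)$.

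Now push $C$ into $V$. It winds $c+1\ge2$ times around $V$, so it meets every meridian disk and is not a core. Since $J$ is nontrivial, $T$ is incompressible and not boundary parallel in the exterior of $C$. The exterior of a torus knot contains no such torus.
\end{proof}

This proves the theorem stated in the introduction.

\begin{rems}
(1) Put $s=c+1$ and $r=abs+1$. Then $C=r\mu+s\lambda$ is the $(r,s)$ cable of $J$, and its surface slope in $T$ is $rs$. By \eqref{e:twist}, the first homology of the surgered manifold has order $abs^2+c=rs-1$. The surgery slope is therefore
$$ab(c+1)^2+c .$$
For example, surgery with slope $221$ on the $(37,6)$ cable of the trefoil has multiplicities $(2,3,5)$.

(2) A critical fiber has multiplicity at least two, and this is the range in which Dean's proof applies. His parameter restrictions force $b,c\ge2$, and for $a=1$ his knot is a torus knot \cite{guntel}. Theorem \ref{t:main} also allows $c=1$. One cannot allow the entry $1$ without restriction. The triple $(1,1,1)$ would require $S^3$, $S^2\times S^1$ or a lens space $L(p,1)$, and no nontrivial surgery on a non-torus knot gives any of these \cite{gl, gabai, cgls, kmos, tange}.
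\end{rems}

\subsection{A primitive/Seifert-fibered position}
\label{ss:psf}

We recall Dean's definition.

\begin{dfn}
Let $S^3=H\cup H'$ be a genus two Heegaard splitting. A curve in $\partial H$ is \emph{primitive/Seifert-fibered} if it represents a member of a basis of $\pi_1(H)$, and killing it in $\pi_1(H')$ gives the group $\langle x,y\mid x^py^q\rangle$ for some nonzero $p$ and $q$.
\end{dfn}

The next proof uses the familiar device of laying a bridge on a handle, as in \cite{berge}. For more on such positions, see \cite{mm05}.

\begin{pro}
The knot $C(a,b,c)$ has a primitive/Seifert-fibered position with surface slope $ab(c+1)^2+c$.
\end{pro}

\begin{proof}
The knot $J$ lies on a Heegaard torus $\Sigma=\partial U=\partial U'$ with surface slope $f$, and it crosses a meridian disk $D$ of $U'$ exactly $b$ times, always in the same direction. Since $C=\mu+(c+1)f$, we can draw $C$ as a spiral in $\Sigma$ that makes $c+1$ circuits parallel to $J$, together with a short arc in $U'$ that joins the ends of the spiral. This arc misses $D$ and passes over the $c$ intervening strands, with positive crossings.

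Transfer a 1-handle from $U'$ to $U$ to form a bridge, and lay the short arc along its top. This puts $C$ on the surface of a genus two splitting $H\cup H'$ with $U\subset H$. The surface slope is $ab(c+1)^2$ from the parallel copies of $J$, plus $c$ from the crossings.

The curve $C$ crosses the cocore of the bridge once, so it is primitive in $H$. Let $y,z$ be the basis of $\pi_1(H')$ dual to $D$ and to the disk under the bridge. Each circuit reads $y^b$, and a single $z$ is read between consecutive circuits. Hence $C$ represents $(y^bz)^cy^b$. In the basis $x=y^bz$, $y$ this is $x^cy^b$.
\end{proof}

\section{Hyperbolic Examples}
\label{s:hyp}

The knots $C(a,b,c)$ are satellites. To get hyperbolic knots we return to the family of Dean and of Miyazaki and Motegi, written as closed braids. Put $n=a+b$, and note that $n\ge5$. Let $\Delta^2$ denote the full twist in the braid group $B_n$.

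\begin{dfn}
Let $\beta\in B_n$ be the positive braid with $ab$ crossings in which the last $b$ strands pass as a block over the first $a$. Let $K(a,b,c)$ be the closure of $\Delta^{2c}\beta$.
\end{dfn}

The permutation of $\beta$ is $i\mapsto i+b$ on $\mathbb{Z}/n$. It is an $n$-cycle, so $K(a,b,c)$ is a knot. These knots are shown to be hyperbolic for $c>3$ in \cite[Proposition 5.11]{dmm}. De Paiva \cite{depaiva} used Ito's work to prove a result that covers $c\ge3$. We also use Ito's work, and a count of linking numbers handles all $c\ge2$ at once.

\subsection{The surgery}

The following proposition is due to Miyazaki and Motegi, and we use their decomposition \cite[Lemma 9.1]{mm99}, \cite[Section 2]{emm}. We write $H[k]$ for the result of attaching a 2-handle to $H$ along $k$. If $H$ is a genus two handlebody and $k$ represents a member of a basis of $\pi_1(H)$, then $H[k]$ is a solid torus \cite{zieschang}.

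\begin{pro}
\label{p:surgery}
Surgery on $K(a,b,c)$ with slope $ab+cn^2$ is Seifert-fibered over $S^2$ with multiplicities $(a,b,c)$.
\end{pro}

\begin{proof}
Let $k$ be the closure of $\beta$. Write the exterior of the braid axis as $W=A\times[-1,1]$, where the annulus $A\times\{0\}$ carries the diagram of $k$. Add a bridge to the lower half of $W$ to carry the $b$ strands over the $a$ strands. This divides $W$ into genus two handlebodies $H_1$ (below) and $H_2$ (above). They meet in a twice-punctured torus $P$ bounded by two longitudes of $W$, and $k$ lies in $P$ with surface slope $ab$.

In fact $k$ lies in a once-punctured torus $F\subset P$. This consists of a rectangle that carries all $n$ strands around the axis, a band under the bridge, and a band over it. Let $u,v$ be the basis of $\pi_1(F)$ running through these two bands, so that $k$ is homologous to $au+bv$. Let $x$ be the class of a longitude of $W$. Then $u,v$ read $x,\,xy$ in $\pi_1(H_1)=\langle x,y\rangle$, where $y$ is dual to the cocore of the bridge. They read $xz,\,x$ in $\pi_1(H_2)=\langle x,z\rangle$, where $z$ is dual to the disk under the bridge. Hence both maps $\pi_1(F)\to\pi_1(H_i)$ are isomorphisms.

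Being nonseparating, $k$ is a member of a basis of $\pi_1(F)$. So each $H_i[k]$ is a solid torus, with first homology $\langle u,v\mid au+bv=0\rangle$. Therefore a longitude of $W$ winds $b$ times around $H_1[k]$ and $a$ times around $H_2[k]$.

Perform surgery on $k\subset W$ at the surface slope. The two curves of $\partial N(k)\cap P$ bound disks that cut the new solid torus into two 2-handles. The result is thus $H_1[k]\cup H_2[k]$, glued along the annulus obtained by compressing $P$ along $k$. This is Seifert-fibered over a disk with multiplicities $a$ and $b$, and a longitude $\ell$ of $W$ is a fiber.

Finally, twisting $W$ positively $c$ times takes $k$ to $K(a,b,c)$, and takes the slope $ab$ to $ab+cn^2$. The curve on $\partial W$ that is taken to $\ell$ meets $\ell$ exactly $c$ times. Filling along this curve adds a fiber of multiplicity $c$, as in Lemma \ref{l:fill}.
\end{proof}

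\subsection{Hyperbolicity}

We use the following result, from the published version of \cite{ito}.

\begin{itothm}
If a pseudo-Anosov braid has Dehornoy floor at least two and its closure is a knot, then that knot is hyperbolic.
\end{itothm}

The floor of $\delta\in B_n$ is the least $m\ge0$ such that $\Delta^{-2m-2}<\delta<\Delta^{2m+2}$ in the Dehornoy ordering. In particular, the floor is at least two when $\Delta^{-4}\delta$ is a nontrivial positive braid.

\begin{lem}
\label{l:pa}
The braid $\beta$ is pseudo-Anosov.
\end{lem}

\begin{proof}
Two strands cross in $\beta$ precisely when just one of them starts in the interval $I=\{1,\dots,a\}\subset\mathbb{Z}/n$. In the pure braid $\beta^n$, consider the strands that start at $i$ and $i+d$, where $0<d<n$. They enter the successive copies of $\beta$ at positions $j$ and $j+d$, with $j$ running once through $\mathbb{Z}/n$. Their linking number is therefore half the size of the symmetric difference of $I$ and $I-d$, namely
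$$\min\{d,\ n-d,\ a,\ b\}.$$
Since $a,b\ge2$, \emph{two strands of $\beta^n$ have linking number one if and only if they are neighbors in $\mathbb{Z}/n$}.

If $\beta$ were periodic, a power of $\beta^n$ would be a power of $\Delta^2$. Then all the linking numbers would be equal, which is not the case.

If $\beta$ were reducible, a power of $\beta^n$ would preserve a curve enclosing a set $B$ of punctures with $2\le|B|\le n-1$. The strands of $B$ would run in a tube missed by the others, so any strand outside $B$ would link all strands of $B$ equally. Hence a point outside $B$ that has a neighbor in $B$ is a neighbor of every point of $B$. Such a point $j$ exists, and it forces $B=\{j-1,j+1\}$. But then $j+2$ lies outside $B$ and is a neighbor of $j+1$. It is not a neighbor of $j-1$, because $n\ge5$. This is a contradiction.

The lemma now follows from the Nielsen--Thurston classification.
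\end{proof}

\begin{thm}
For $a,b,c\ge2$ with $\gcd(a,b)=1$, the knot $K(a,b,c)$ is hyperbolic and has a small Seifert-fibered surgery with multiplicities $(a,b,c)$.
\end{thm}

\begin{proof}
Full twists do not affect the Nielsen--Thurston type, so $\Delta^{2c}\beta$ is pseudo-Anosov by Lemma \ref{l:pa}. Its floor is at least two because $c\ge2$. Apply Ito's theorem and Proposition \ref{p:surgery}.
\end{proof}

The spherical case is also known from \cite{mm99}, and for non-torus knots from \cite{dean}.

\begin{cor}
Each of the triples $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, and $(2,m,2)$ with $m\ge3$ odd, is realized by surgery on a cable knot and by surgery on a hyperbolic knot.
\end{cor}

\begin{note}
Homology only requires $\gcd(a,b,c)=1$, and Dean asks whether every such triple is realized on a hyperbolic knot. Both constructions above fill a Seifert-fibered space over the disk whose two multiplicities are coprime. They therefore say nothing about triples such as $(6,10,15)$.
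\end{note}

\begin{thebibliography}{99}

\bibitem{br} J. Bailey and D. Rolfsen, \emph{An unexpected surgery construction of a lens space}, Pacific J. Math. 71 (1977), 295--298.

\bibitem{berge} J. Berge, \emph{Some knots with surgeries yielding lens spaces}, arXiv:1802.09722.

\bibitem{bh} S. Bleiler and C. Hodgson, \emph{Spherical space forms and Dehn filling}, Topology 35 (1996), 809--833.

\bibitem{cgls} M. Culler, C. McA. Gordon, J. Luecke and P. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. 125 (1987), 237--300.

\bibitem{dean} J. C. Dean, \emph{Small Seifert-fibered Dehn surgery on hyperbolic knots}, Algebr. Geom. Topol. 3 (2003), 435--472.

\bibitem{depaiva} T. de Paiva, \emph{Hyperbolic knots given by positive braids with at least two full twists}, Proc. Amer. Math. Soc. 150 (2022); arXiv:2110.09873.

\bibitem{dmm} A. Deruelle, K. Miyazaki and K. Motegi, \emph{Networking Seifert surgeries on knots}, Mem. Amer. Math. Soc. 217 (2012), no.~1021.

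\bibitem{emm} M. Eudave-Mu\~noz, K. Miyazaki and K. Motegi, \emph{Seifert fibered surgeries with distinct primitive/Seifert positions}, Topology Appl. 159 (2012), 980--989.

\bibitem{fs} R. Fintushel and R. Stern, \emph{Constructing lens spaces by surgery on knots}, Math. Z. 175 (1980), 33--51.

\bibitem{gabai} D. Gabai, \emph{Foliations and the topology of 3-manifolds III}, J. Differential Geom. 26 (1987), 479--536.

\bibitem{gordon} C. McA. Gordon, \emph{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. 275 (1983), 687--708.

\bibitem{gl} C. McA. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989), 371--415.

\bibitem{guntel} B. Guntel, \emph{Knots with distinct primitive/primitive and primitive/Seifert representatives}, J. Knot Theory Ramifications 21 (2012), 1250015.

\bibitem{ito} T. Ito, \emph{Braid ordering and the geometry of closed braid}, Geom. Topol. 15 (2011), 473--498.

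\bibitem{kmos} P. Kronheimer, T. Mrowka, P. Ozsv\'ath and Z. Szab\'o, \emph{Monopoles and lens space surgeries}, Ann. of Math. 165 (2007), 457--546.

\bibitem{lickorish} W. B. R. Lickorish, \emph{A representation of orientable combinatorial 3-manifolds}, Ann. of Math. 76 (1962), 531--540.

\bibitem{mm99} K. Miyazaki and K. Motegi, \emph{Seifert fibered manifolds and Dehn surgery III}, Comm. Anal. Geom. 7 (1999), 551--582.

\bibitem{mm05} K. Miyazaki and K. Motegi, \emph{On primitive/Seifert-fibered constructions}, Math. Proc. Cambridge Philos. Soc. 138 (2005), 421--435.

\bibitem{moser} L. Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. 38 (1971), 737--745.

\bibitem{tange} M. Tange, \emph{Ozsv\'ath Szab\'o's correction term of lens surgery}, Math. Proc. Cambridge Philos. Soc. 146 (2009), 119--134.

\bibitem{zieschang} H. Zieschang, \emph{On simple systems of paths on complete pretzels}, Amer. Math. Soc. Transl. (2) 92 (1970), 127--137.

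\end{thebibliography}

\end{document}
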